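\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Almost isometries on Lipschitz algebras]
{Almost isometries on Banach algebras of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Amir--Cambern theorem for Lipschitz algebras with the norm $\|\cdot\|_\infty+L(\cdot)$. There is an absolute constant $c>0$ such that, if $X$ and $Y$ are compact metric spaces, $X$ is connected, $0<\alpha<1$, and $\Lip_\alpha(X)$ is isomorphic to $\Lip(Y)$ with distortion at most $1+c(1-\alpha)$, then $X$ and $Y$ are homeomorphic. The order $1-\alpha$ is optimal. The homeomorphism is close to a similarity at every place and scale, although the spaces need not be bi-Lipschitz equivalent. For doubling $X$ we prove the converse, so that small Banach--Mazur distances between the algebras are comparable to a conformal distance between the spaces. For $\alpha=1$ the topology can change, but the distortion still controls the Gromov--Hausdorff distance.
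\end{abstract}
\maketitle

\section{Introduction}
By the Banach--Stone theorem, the norm of $C(X)$ determines the compact Hausdorff space $X$. Amir \cite{am} and Cambern \cite{ca} found that approximate knowledge of the norm is enough: if there is an isomorphism $U:C(X)\to C(Y)$ with $\|U\|\|U^{-1}\|<2$, then $X$ and $Y$ are homeomorphic. The constant $2$ is optimal \cite{co}. For algebras of analytic functions a richer picture appears. Rochberg \cite{ro1,ro2} showed that almost isometries between such algebras on finite bordered Riemann surfaces correspond to small quasiconformal deformations of the surfaces. These results led to the perturbation theory of uniform algebras, for which we refer to \cite{ja}. See also \cite{be,dk,jp2}.

For Lipschitz algebras the isometric theory is well developed. Rao and Roy \cite{rr} described the surjective isometries of $\Lip([0,1])$ with the Banach algebra norm $\|\cdot\|_\infty+L(\cdot)$. Jarosz and Pathak \cite[Example 8]{jp} stated that, for arbitrary compact metric spaces, every surjective linear isometry for this norm is a unimodular multiple of the composition with an isometry of the spaces. Hatori and Oi \cite{ho} confirmed the statement and extended it to maps with values in unital commutative $C^*$-algebras. Oi \cite{oi} treated unital isometries for values in $C^*$-algebras with trivial center. For the H\"older seminorm alone, Mayer-Wolf \cite{mw} proved that isometries come from similarities; see also \cite{we}.

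In this paper we ask how much of a metric space is determined when the norm of its Lipschitz algebra is known only approximately. Some bound on the distortion is needed, since for $0<\alpha<1$ the space $\Lip_\alpha(X)$ is isomorphic to $\ell^\infty$ for every infinite compact $X\subset\mathbb R^n$ \cite{ci,bft,we}. We know of no earlier theorem of Amir--Cambern type for these algebras. We show that they behave like Rochberg's algebras rather than like $C(X)$: they have non-trivial small deformations, and these come from almost conformal deformations of the metric.

Our main result is Theorem \ref{main}. Let $X$ be connected, or more generally uniformly perfect, and let $Y$ be any compact metric space. The theorem says that an isomorphism $U:\Lip_\alpha(X)\to\Lip(Y)$ with
\[
\|U\|\|U^{-1}\|\le 1+c(1-\alpha)
\]
induces a quasisymmetric homeomorphism of $X$ onto $Y$, whose deviation from a similarity at each scale is bounded linearly in $\|U\|\|U^{-1}\|-1$. It also gives the form of $U$. Theorem \ref{converse} is the converse for doubling spaces. Together they determine small Banach--Mazur distances up to a constant factor (Corollary \ref{twosided}). Neither the order $1-\alpha$ nor the hypothesis of uniform perfectness can be dispensed with (Examples \ref{tripod} and \ref{gaps}). For $\alpha=1$, and for all infinite compact metric spaces, we obtain a linear estimate of the Gromov--Hausdorff distance (Theorem \ref{gh}). We consider only scalar-valued functions, and we make no attempt to find the best value of $c$.

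The proof of Theorem \ref{main} runs as follows. We first show, by perturbing a function near a non-isolated point, that $U$ almost preserves the supremum norm (Lemma \ref{sup}). It follows that $U(1)$ is almost unimodular and that $U/U(1)$ almost preserves Lipschitz numbers (Proposition \ref{unit}). This gives no information at small scales. To reach them we show that the adjoint carries every difference quotient close to a multiple of another one, with an error independent of the scale. Thus pairs of points of $X$ correspond approximately to pairs of points of $Y$. The correspondence respects triangles (Lemma \ref{triangle}) and can be oriented consistently (Lemma \ref{orient}). The homeomorphism is obtained by letting a pair shrink to a point. The passage from pairs to points follows the plan of the isometric arguments in \cite{mw,we} and of Whitney's theorem on line graphs \cite{wh}. Here the correspondence is only approximate, and its errors have to be controlled through infinitely many scales.

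\section{Preliminaries: definitions and basic results}
\subsection{Lipschitz algebras}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Let $(X,d)$ be a compact metric space. For $f:X\to\K$ put
\[
L(f)=L_d(f)=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)},\qquad \|f\|=\|f\|_\infty+L(f).
\]
The functions with $L(f)<\infty$ form the Banach algebra $\Lip(X)=\Lip(X,d)$. For $0<\alpha\le1$ we put $\Lip_\alpha(X)=\Lip(X,d^\alpha)$. We write $\osc(f,S)$ for the diameter of $f(S)$, and $B(x,r)$ for a closed ball. For the truncated metric $\rho=\min\{d,1\}$ we have
\begin{equation}\label{trunc}
L_\rho(f)=\max\{L(f),\osc(f,X)\}\le2\|f\|,\qquad \|f-f(x)\|\le2L_\rho(f)
\end{equation}
for every $x\in X$.

Let $\e>0$. A linear bijection $U$ between Banach spaces is an \emph{$\e$-isomorphism} if
\[
\|f\|\le\|Uf\|\le(1+\e)\|f\|
\]
for every $f$. Every isomorphism with $\|U\|\|U^{-1}\|\le1+\e$ is a scalar multiple of an $\e$-isomorphism. The Banach--Mazur distance $d_{BM}$ is the infimum of $\|U\|\|U^{-1}\|$ over all isomorphisms.

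\subsection{Almost conformal maps}
\begin{definition}
Let $A\ge1$. A metric space $(X,d)$ with at least two points is \emph{$A$-uniformly perfect} if, whenever $x,y\in X$ and $0<r\le d(x,y)$, there is $z\in X$ with $r/A\le d(x,z)\le r$. It is \emph{$N$-doubling} if every ball is covered by $N$ balls of half its radius.
\end{definition}

A connected space with at least two points is $1$-uniformly perfect. If $(X,d)$ is $A$-uniformly perfect, then so are $(X,\min\{d,1\})$ and $(X,d^\alpha)$ for $0<\alpha\le1$. Subsets of $\mathbb R^n$ and compact Riemannian manifolds are doubling.

\begin{definition}\label{conf}
Let $s\ge0$. An injection $\varphi:(X,\rho)\to(Y,\sigma)$ is \emph{$s$-conformal} if $D(x,y)=\sigma(\varphi(x),\varphi(y))/\rho(x,y)$ satisfies
\[
\left|\log\frac{D(x,y)}{D(x,z)}\right|\le s\left(1+\left|\log\frac{\rho(x,y)}{\rho(x,z)}\right|\right),\qquad y,z\in X\setminus\{x\},
\]
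for every $x\in X$.
\end{definition}

The $0$-conformal maps are the similarities. For $s<1$ the condition says that $\varphi$ is quasisymmetric in the sense of Tukia and V\"ais\"al\"a \cite{tv}, with control function $e^s\max\{t^{1+s},t^{1-s}\}$. The following is a version of the usual H\"older estimate for such maps.

\begin{lemma}\label{holder}
Let $X$ be compact, $a=\diam X>0$ and $s\le1/2$. Let $\varphi:(X,\rho)\to(Y,\sigma)$ be $s$-conformal and $b=\diam\varphi(X)$. Then for $x,y\in X$ and $t=\rho(x,y)/a$,
\begin{equation}\label{biholder}
e^{-8s}t^{1+s}\le\sigma(\varphi(x),\varphi(y))/b\le e^{4s}t^{1-s}.
\end{equation}
In particular $\varphi$ is a homeomorphism onto its image. If $b\le1$, then
\[
|\sigma(\varphi(x),\varphi(y))-\rho(x,y)|\le Cs+|a-b|
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Choose $p,q$ with $\rho(p,q)=a$ and put $D_0=D(p,q)$. Let $x\ne y$. We may suppose that $\rho(x,p)\ge a/2$. Comparing $D(x,y)$ with $D(x,p)$, and $D(p,x)$ with $D(p,q)$, we get
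\[
|\log(D(x,y)/D_0)|\le s(4+\log(1/t)).
\]
Thus $\sigma(\varphi(x),\varphi(y))/(D_0a)$ lies between $e^{-4s}t^{1+s}$ and $e^{4s}t^{1-s}$. Hence $D_0a\le b\le e^{4s}D_0a$, and \eqref{biholder} follows. Both bounds in \eqref{biholder} equal $t$ at $s=0$, and their derivatives in $s$ are uniformly bounded for $0\le s\le1/2$ and $0<t\le1$. This gives the last assertion.
\end{proof}

\subsection{Difference quotients}
Let $\Lip_0(X,\rho)$ be $\Lip(X,\rho)$ modulo the constants, with the norm $L$. Define elements of its dual by
\[
e_{xy}(f)=f(x)-f(y),\qquad m_{xy}=e_{xy}/\rho(x,y)\quad(x\ne y).
\]
Then $\|e_{xy}\|=\rho(x,y)$. It is well known that for a H\"older metric the $m_{xy}$ are extreme points of the dual ball \cite{we}. We need a linear estimate which is uniform in $x$ and $y$.

\begin{lemma}\label{vertex}
Let $\rho=d^\alpha$, where $d$ is a metric and $0<\alpha<1$. Let $x\ne y$ and $f_{xy}=\frac12(\rho(\cdot,y)-\rho(\cdot,x))$. Then $L(f_{xy})=1$, and every $\mu\in\Lip_0(X,\rho)^*$ satisfies
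\[
|\mu(f_{xy})|+\frac{1-\alpha}{2}\dist(\mu,\K m_{xy})\le\|\mu\|.
\]
\end{lemma}
\begin{proof}
Write $f=f_{xy}$. Clearly $L(f)\le1=m_{xy}(f)$. For $0<b\le a$ we have $(a+b)^\alpha\le a^\alpha+\alpha a^{\alpha-1}b\le a^\alpha+\alpha b^\alpha$. Therefore
\[
\rho(u,v)+\rho(v,w)-\rho(u,w)\ge(1-\alpha)\min\{\rho(u,v),\rho(v,w)\}
\]
for all $u,v,w$. Suppose that $g(x)=g(y)$ and $L(g)\le1$. For $u\ne v$,
\begin{align*}
&2\bigl(\rho(u,v)-f(u)+f(v)\bigr)\\
&\quad=\bigl(\rho(u,v)+\rho(v,y)-\rho(u,y)\bigr)+\bigl(\rho(v,u)+\rho(u,x)-\rho(v,x)\bigr)\\
&\quad\ge(1-\alpha)\min\{\rho(u,v),\rho(u,x)+\rho(v,y)\}\\
&\quad\ge(1-\alpha)|g(u)-g(v)|.
\end{align*}
As $u$ and $v$ can be interchanged, $|m_{uv}(f)|+\frac{1-\alpha}2|m_{uv}(g)|\le1$. Thus $L(\theta f+\frac{1-\alpha}2g)\le1$ whenever $|\theta|=1$, and so $|\mu(f)|+\frac{1-\alpha}2|\mu(g)|\le\|\mu\|$. By the Hahn--Banach theorem, the supremum of $|\mu(g)|$ over all such $g$ is $\dist(\mu,\K m_{xy})$.
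\end{proof}

\section{Almost isometries on Lipschitz algebras}
We can now state the main theorem.

\begin{theorem}\label{main}
For every $A\ge1$ there are $c,C>0$ with the following property. Let $(X,d)$ be an $A$-uniformly perfect compact metric space, $(Y,d_Y)$ a compact metric space, and $0<\alpha<1$. Suppose that $U:\Lip_\alpha(X)\to\Lip(Y)$ is an $\e$-isomorphism with $\e\le c(1-\alpha)$. Put
\[
\rho=\min\{d^\alpha,1\},\qquad\sigma=\min\{d_Y,1\},\qquad s=\frac{C\e}{1-\alpha}.
\]
Then there is an $s$-conformal homeomorphism $\varphi$ of $(X,\rho)$ onto $(Y,\sigma)$, and the diameters of these spaces differ by at most $s$.

Moreover $\bigl||U(1)|-1\bigr|\le s\le1/2$ on $Y$, and there are unimodular scalars $\lambda(x,y)$ such that $Vf=Uf/U(1)$ satisfies
\begin{gather}
|Vf(\varphi(x))-f(x)|\le s\|f\|,\label{form1}\\
\left|\frac{Vf(\varphi(x))-Vf(\varphi(y))}{\sigma(\varphi(x),\varphi(y))}-\lambda(x,y)\frac{f(x)-f(y)}{\rho(x,y)}\right|\le s\|f\|\label{form2}
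\end{gather}
for every $f\in\Lip_\alpha(X)$ and all distinct $x,y\in X$.
\end{theorem}

For connected $X$ the constants are absolute. Since $d_Y$ is arbitrary, the target may be $\Lip_\beta(Y)$ for any $0<\beta\le1$. The map $\varphi$ need not be bi-Lipschitz, so composition with it need not map one algebra onto the other. Nevertheless there is a converse.

\begin{theorem}\label{converse}
For every $A\ge1$, $N\ge1$ and $0<\alpha<1$ there are $s_0,C>0$ with the following property. Let $(X,d)$ and $(Y,\sigma)$ be compact metric spaces of diameter at most $1$, and let $X$ be $A$-uniformly perfect and $N$-doubling. Suppose that $0<s\le s_0$, that there is an $s$-conformal map of $(X,d^\alpha)$ onto $(Y,\sigma)$, and that the diameters of these two spaces differ by at most $s$. Then there is a $Cs$-isomorphism of $\Lip_\alpha(X)$ onto $\Lip(Y)$.
\end{theorem}

The next theorem needs no assumption on the metrics.

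\begin{theorem}\label{gh}
Let $(X,d_X)$ and $(Y,d_Y)$ be infinite compact metric spaces. If there is an $\e$-isomorphism of $\Lip(X)$ onto $\Lip(Y)$, then the Gromov--Hausdorff distance between $(X,\min\{d_X,1\})$ and $(Y,\min\{d_Y,1\})$ is at most $C\e$, where $C$ is an absolute constant.
\end{theorem}

\section{The form of $U(1)$}
In this section $(X,d_X)$ and $(Y,d_Y)$ are infinite compact metric spaces, $\rho=\min\{d_X,1\}$ and $\sigma=\min\{d_Y,1\}$. The symbol $O(t)$ denotes a quantity of modulus at most $Ct$ with $C$ absolute. Our aim is the following proposition.

\begin{prop}\label{unit}
Let $U:\Lip(X)\to\Lip(Y)$ be an $\e$-isomorphism with $\e\le1/40$, and put $h=U(1)$. Then $1-20\e\le|h|\le1+\e$ and $L(h)\le2\e$. The bijection $Vf=Uf/h$ satisfies $V(1)=1$ and
\begin{equation}\label{Lpres}
L_\sigma(Vf)=(1+O(\e))L_\rho(f),\qquad f\in\Lip(X).
\end{equation}
Furthermore there is a set $\mathcal R\subset X\times Y$, projecting onto $X$ and onto $Y$, such that for all $(x,u),(y,v)\in\mathcal R$ and $f\in\Lip(X)$,
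\begin{equation}\label{corr}
Vf(u)=f(x)+O(\e)L_\rho(f),\qquad\sigma(u,v)=\rho(x,y)+O(\e).
\end{equation}
\end{prop}

The key is the next lemma. Cut-off functions which vary on a logarithmic scale, as in its proof, are a familiar tool in Lipschitz spaces; compare \cite{ka}.

\begin{lemma}\label{sup}
Let $0<a\le b$, and let $U:\Lip(X)\to\Lip(Y)$ be a linear map with $a\|f\|\le\|Uf\|\le b\|f\|$ for every $f$. Then
\[
\|Uf\|_\infty\le b\|f\|_\infty+(b-a)L(f),\qquad f\in\Lip(X).
\]
\end{lemma}
\begin{proof}
The case $L(f)=0$ is trivial, so assume $L(f)=1$. Fix a non-isolated point $p\in X$ and $\eta>0$. Put $r=d_X(\cdot,p)$ and $f_0=f-f(p)$. Suppose that $\Theta:\mathbb R\to\K$ is $\eta$-Lipschitz with $|\Theta|\le1$, and let $\chi=\Theta(\log r)$ off $p$ and $\chi(p)=0$. Since $\log t\le t-1$,
\begin{equation}\label{slow}
|\chi(x)-\chi(y)|\,r(y)\le\eta\,d_X(x,y)\qquad\text{if }r(y)\le r(x).
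\end{equation}
As $|f_0|\le r$, it follows that $L(\chi r)\le1+\eta$ and $L(\chi f_0)\le1+\eta$.

Choose points $x_n\ne p$ with $r(x_{n+1})\le e^{-2/\eta}r(x_n)$. The functions
\[
\Theta_n(t)=\max\{0,1-\eta|t-\log r(x_n)|\}
\]
are non-zero on pairwise disjoint intervals. Let $\chi_n$ correspond to $\Theta_n$, and put $g_n=\chi_nr$ and $k_n=\chi_nf_0$. The preceding paragraph applies to every finite sum $\sum\theta_n\Theta_n$ with $|\theta_n|=1$. Hence the sums $\sum\theta_ng_n$ and $\sum\theta_nk_n$ are uniformly bounded in $\Lip(X)$, and therefore $g_n\to0$ and $k_n\to0$ weakly. By the Arzel\`a--Ascoli theorem the inclusions $\Lip(X)\subset C(X)$ and $\Lip(Y)\subset C(Y)$ are compact. So $g_n$, $k_n$, $Ug_n$ and $Uk_n$ all tend to $0$ uniformly. Comparing the values at $x_n$ and $p$ we get $L(g_n)\ge1$, whence $L(Ug_n)\ge a-o(1)$.

Consider
\[
F_n^\pm=f-k_n\pm g_n=f(p)+(1-\chi_n)f_0\pm\chi_nr.
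\]
If $r(y)\le r(x)$, then by \eqref{slow}
\begin{align*}
|F_n^\pm(x)-F_n^\pm(y)|&\le(1-\chi_n(x))|f_0(x)-f_0(y)|+\chi_n(x)|r(x)-r(y)|\\
&\qquad+2|\chi_n(x)-\chi_n(y)|\,r(y)\\
&\le(1+2\eta)d_X(x,y).
\end{align*}
As $UF_n^+-UF_n^-=2Ug_n$, one of the signs satisfies $L(UF_n^\pm)\ge L(Ug_n)$. For this sign
\[
\|Uf\|_\infty+a-o(1)\le\|UF_n^\pm\|\le b\bigl(\|f\|_\infty+1+2\eta+o(1)\bigr).
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{lemma}\label{peak}
Let $W:\Lip(X)\to\Lip(Y)$ be a linear map such that $\bigl|\|Wf\|_\infty-\|f\|_\infty\bigr|\le\eta\|f\|$ for every $f$. Then for every $x\in X$ there is $u\in Y$ such that $|Wg(u)|\le5\eta\|g\|$ whenever $g(x)=0$.
\end{lemma}
\begin{proof}
Put $f=1-\rho(\cdot,x)$. Since $\|f\|_\infty=1$ and $\|f\|\le2$, there is $u$ with $|Wf(u)|\ge1-2\eta$. If $g(x)=0$ and $\|g\|\le1$, then $|g|\le\rho(\cdot,x)$. So $\|f+\theta g\|_\infty\le1$ and $\|f+\theta g\|\le3$ whenever $|\theta|=1$. Hence $|Wf(u)|+|Wg(u)|\le1+3\eta$.
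\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
Lemma \ref{sup}, applied to $U$ and to $U^{-1}$, gives
\[
\bigl|\|Uf\|_\infty-\|f\|_\infty\bigr|\le\e\|f\|\le\e\|Uf\|.
\]
In particular $1-\e\le\|h\|_\infty\le\|h\|\le1+\e$, so that $L(h)\le2\e$. Let $u\in Y$. Apply Lemma \ref{peak} to $U^{-1}$ and the function $h-h(u)$, whose norm is at most $4$. We find $x\in X$ with
\[
|1-h(u)\,(U^{-1}1)(x)|\le20\e.
\]
Since $\|U^{-1}1\|\le1$, we obtain $|h(u)|\ge1-20\e$. Thus $\|1/h\|\le1+O(\e)$. The norm is submultiplicative, so $\|Vf\|=(1+O(\e))\|f\|$ and $\|V^{-1}\|\le1+\e$. Moreover
\[
\|Vf\|_\infty=\|f\|_\infty+O(\e)\|f\|,\quad\text{and hence}\quad L(Vf)=L(f)+O(\e)\|f\|.
\]

Apply Lemma \ref{peak} to $V$ with the functions $f-f(x)$, and to $V^{-1}$ with the functions $Vf-Vf(u)$. We see that, for a suitable absolute constant $C_0$, the set
\[
\mathcal R=\{(x,u):|Vf(u)-f(x)|\le C_0\e\|f\|\text{ for every }f\in\Lip(X)\}
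\]
projects onto $X$ and onto $Y$. Consequently $\osc(Vf,Y)=\osc(f,X)+O(\e)\|f\|$, and by \eqref{trunc} we have $L_\sigma(Vf)=L_\rho(f)+O(\e)\|f\|$. Subtracting a constant from $f$ changes none of $L_\sigma(Vf)$, $L_\rho(f)$ and $Vf(u)-f(x)$. So by \eqref{trunc} we may replace $\|f\|$ by $2L_\rho(f)$ in the error terms. This proves \eqref{Lpres} and the first formula in \eqref{corr}. The second follows from these two, because
\[
\rho(x,y)=\sup\{|f(x)-f(y)|:L_\rho(f)\le1\}\le1,
\]
and likewise for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gh}]
If $\e\le1/40$, then $\mathcal R$ is a correspondence with distortion $O(\e)$. Otherwise the assertion is trivial, as both spaces have diameter at most $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The homeomorphism is provided by the following proposition, which involves only Lipschitz numbers.

\begin{prop}\label{core}
For every $A\ge1$ there are $c,C>0$ with the following property. Let $(X,d)$ be an $A$-uniformly perfect compact metric space, $0<\alpha<1$, $\rho=d^\alpha$, and let $(Y,\sigma)$ be a compact metric space. Suppose that $V:\Lip_0(X,\rho)\to\Lip_0(Y,\sigma)$ is a linear bijection with
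\[
|L(Vf)-L(f)|\le\e L(f)
\]
for every $f$, and that $0<\delta:=\e/(1-\alpha)\le c$. Then there are a $C\delta$-conformal homeomorphism $\varphi$ of $(X,\rho)$ onto $(Y,\sigma)$ and unimodular scalars $\lambda(x,y)$ such that
\[
|m_{\varphi(x)\varphi(y)}(Vf)-\lambda(x,y)m_{xy}(f)|\le C\delta L(f)
\]
for every $f$ and all distinct $x,y\in X$.
\end{prop}

We keep these hypotheses until the proposition is proved. In this section $O(t)$ denotes a scalar or a functional of norm at most a constant times $t$. All constants depend only on $A$, and $\delta$ is assumed small in terms of $A$. Define $R:\Lip_0(X,\rho)^*\to\Lip_0(Y,\sigma)^*$ by $(R\mu)(Vf)=\mu(f)$. Then $\|R\mu\|=(1+O(\e))\|\mu\|$.

Let $x\ne y$. As $L(Vf_{xy})\ge1-\e$, there are $u\ne v$ in $Y$ with $|m_{uv}(Vf_{xy})|\ge1-2\e$. By Lemma \ref{vertex}, the functional $R^{-1}m_{uv}$ lies within $O(\delta)$ of $\K m_{xy}$. Its norm is $1+O(\e)$, so $Rm_{xy}=\theta m_{uv}+O(\delta)$ for a unimodular $\theta$. We can therefore fix, for every unordered pair $\{x,y\}$, two points $u(x,y),u(y,x)\in Y$ and a scalar $\gamma(x,y)=\gamma(y,x)\ne0$ such that
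\begin{gather}
Re_{xy}=\gamma(x,y)\,e_{u(x,y)u(y,x)}+O(\delta\rho(x,y)),\label{pair}\\
\ell(x,y):=\sigma(u(x,y),u(y,x))=\rho(x,y)/|\gamma(x,y)|.\label{length}
\end{gather}
These relations remain true if we interchange the two points and change the sign of $\gamma(x,y)$. We call the two possibilities the \emph{orientations} of the pair, and the passage from one to the other a \emph{reversal}.

Put $K=6A^2$. A set of three distinct points of $X$ is a \emph{fat triangle} if the ratio of any two of its side lengths is at most $K$.

\begin{lemma}\label{triangle}
There is a constant $C_1$ such that the sides of every fat triangle can be oriented so that, for every labelling $x,y,z$ of its vertices,
\begin{equation}\label{coherent}
\sigma(u(x,y),u(x,z))\le C_1\delta\,\ell(x,y),\qquad\left|\frac{\gamma(x,z)}{\gamma(x,y)}-1\right|\le C_1\delta.
\end{equation}
\end{lemma}
\begin{proof}
Let $x_1,x_2,x_3$ be the vertices, with indices taken modulo $3$, and let $r$ be the diameter of the triangle. Put
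\[
p_k=u(x_k,x_{k+1}),\quad q_k=u(x_{k+1},x_k),\quad a_k=\gamma(x_k,x_{k+1})/r,
\]
and $\nu_k=a_ke_{p_kq_k}$, $\ell_k=\sigma(p_k,q_k)$. A reversal does not change $\nu_k$. By \eqref{pair} and \eqref{length},
\begin{equation}\label{sum}
1/K\le\|\nu_k\|=|a_k|\ell_k\le1,\qquad\nu_1+\nu_2+\nu_3=O(\delta).
\end{equation}
For $i\ne j$, the test function $\dist(\cdot,\{x_j,x_{j+1}\})$ shows that
\[
\|e_{x_ix_{i+1}}-te_{x_jx_{j+1}}\|\ge r/K
\]
for every scalar $t$. Apply $R$ when $|t|\le2K$, and the triangle inequality when $|t|>2K$. We get
\begin{equation}\label{nonpar}
\dist(\nu_i,\K\nu_j)\ge1/(2K),\qquad i\ne j.
\end{equation}

We may assume that $\ell:=\ell_1$ is the smallest of the $\ell_k$, so that $|a_k|\le1/\ell$ for every $k$. Choose a constant $M$ such that the norm of the sum in \eqref{sum} is at most $M\delta/(2K)$. Put $t=M\delta\ell$, which is less than $\ell/2$ for small $\delta$, and
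\[
\tau=\max\{0,t-\sigma(\cdot,p_1)\}.
\]
Then $L(\tau)\le1$ and $|\nu_1(\tau)|=|a_1|t\ge M\delta/K$. Hence $|\nu_k(\tau)|\ge M\delta/(4K)$ for some $k\in\{2,3\}$. It follows that one of $p_k,q_k$ is within $t$ of $p_1$. As $|\nu_k(\tau)|\le t/\ell_k$, it also follows that $\ell_k\le4K\ell$. In the same way there is $k'\in\{2,3\}$ such that one of $p_{k'},q_{k'}$ is within $t$ of $q_1$ and $\ell_{k'}\le4K\ell$.

If $k=k'$, then the two points just found are different since $2t<\ell$. Then $\nu_k=\pm a_ke_{p_1q_1}+O(\delta)$, contrary to \eqref{nonpar}. So $\{k,k'\}=\{2,3\}$. Thus every $\ell_j$ is comparable to $\ell$, and every $|a_j|$ to $1/\ell$. Reversing the first side if necessary, we arrange that $k'=2$ and $k=3$. Reversing the other sides if necessary, we arrange that
\[
\sigma(q_1,p_2)\le t,\qquad\sigma(q_3,p_1)\le t.
\]
Now $\sigma(q_2,q_1)\ge\ell/2$. Also $\sigma(q_2,p_1)$ is at least a positive constant times $\ell$, by \eqref{nonpar} and the estimate
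\[
\|\nu_2-a_2e_{q_1p_1}\|\le(t+\sigma(q_2,p_1))/\ell.
\]
Testing \eqref{sum} on $\dist(\cdot,\{p_1,q_1,p_3\})$ gives $\dist(q_2,\{p_1,q_1,p_3\})=O(\delta\ell)$. Therefore $\sigma(q_2,p_3)=O(\delta\ell)$, and
\[
a_1e_{p_1q_1}+a_2e_{q_1q_2}+a_3e_{q_2p_1}=O(\delta).
\]
Testing this on $\dist(\cdot,\{p_1,q_2\})$ and on $\dist(\cdot,\{p_1,q_1\})$, we find that $a_2-a_1$ and $a_3-a_2$ are $O(\delta/\ell)$. This proves \eqref{coherent}.
\end{proof}

Orientations of the sides of a fat triangle which satisfy \eqref{coherent} will be called \emph{coherent}.

\begin{lemma}\label{orient}
Coherent orientations of two fat triangles $\{x,y,z\}$ and $\{x,y,z'\}$ agree on $\{x,y\}$. The case $z=z'$ is included.
\end{lemma}
\begin{proof}
In the first orientation write $u=u(x,y)$, $v=u(y,x)$, $w=u(z,x)$ and $\gamma=\gamma(x,y)$. Put $r=\rho(x,y)$ and $\ell=\sigma(u,v)$. By \eqref{pair}, \eqref{length} and \eqref{coherent},
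\[
Re_{zx}=\gamma e_{wu}+O(\delta r),\qquad\dist(w,\{u,v\})\ge\ell/(2K).
\]
Suppose that the second triangle gives the opposite orientation to $\{x,y\}$. Then in the same way there is $w'\in Y$ with
\[
Re_{z'x}=-\gamma e_{w'v}+O(\delta r),\qquad\dist(w',\{u,v\})\ge\ell/(2K).
\]
Subtracting, we obtain
\[
Re_{zz'}=\gamma(e_{wu}+e_{w'v})+O(\delta r).
\]
The three functions $\max\{0,\ell/(4K)-\sigma(\cdot,p)\}$, where $p=u,v,w$, are non-zero on pairwise disjoint sets. On each of them $\gamma(e_{wu}+e_{w'v})$ takes a value of modulus at least $|\gamma|\ell/(4K)=r/(4K)$. On the other hand, $Re_{zz'}$ is within $O(\delta r)$ of a multiple of a single $e_{pq}$. This follows from \eqref{pair} if $z\ne z'$ and is trivial otherwise. But $e_{pq}$ annihilates at least one of the three functions, which is a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Suppose that
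\begin{equation}\label{near}
0<\rho(x,y')\le\rho(x,y)\le2A\rho(x,y').
\end{equation}
Choose $z$ with $\rho(x,y')/(2A)\le\rho(x,z)\le\rho(x,y')/2$. Then $\{x,y,z\}$ and $\{x,y',z\}$ are fat triangles. Taking $y'=y$, we see that every pair is a side of a fat triangle. By Lemmata \ref{triangle} and \ref{orient}, we can thus orient all pairs so that every fat triangle is coherent. We do so. Applying \eqref{coherent} to the two triangles above, we find that \eqref{near} implies
\begin{equation}\label{step}
\sigma(u(x,y),u(x,y'))=O(\delta\ell(x,y)),\qquad\frac{\gamma(x,y')}{\gamma(x,y)}=1+O(\delta).
\end{equation}

Now assume only that $0<\rho(x,y')\le\rho(x,y)$. Put $y_0=y$. As long as $\rho(x,y_n)>2A\rho(x,y')$, choose $y_{n+1}$ with
\[
\rho(x,y_n)/(2A)\le\rho(x,y_{n+1})\le\rho(x,y_n)/2.
\]
When this process stops, take one last step to $y'$. There are at most $1+\log_2(\rho(x,y)/\rho(x,y'))$ steps, and \eqref{step} applies to each of them. By \eqref{length} we have $\ell(x,y_{n+1})\le\frac23\ell(x,y_n)$ at all steps but the last. Summing, we get
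\begin{gather}
\sigma(u(x,y),u(x,y'))=O(\delta\ell(x,y)),\label{cauchy}\\
\log\left|\frac{\gamma(x,y')}{\gamma(x,y)}\right|=O(\delta)\left(1+\log\frac{\rho(x,y)}{\rho(x,y')}\right).\label{drift}
\end{gather}
The point $x$ is not isolated, and \eqref{length} and \eqref{drift} show that $\ell(x,y)\to0$ as $y\to x$. By \eqref{cauchy} the limit
\[
\varphi(x)=\lim_{y\to x}u(x,y)
\]
exists, and $\sigma(\varphi(x),u(x,y))=O(\delta\ell(x,y))$ for every $y\ne x$. Hence
\[
\sigma(\varphi(x),\varphi(y))=(1+O(\delta))\,\rho(x,y)/|\gamma(x,y)|.
\]
So $\varphi$ is injective, and it is $O(\delta)$-conformal by \eqref{drift}. By Lemma \ref{holder} it is a homeomorphism onto a compact subset of $Y$. Moreover \eqref{pair} becomes
\begin{equation}\label{final}
Rm_{xy}=\frac{\gamma(x,y)}{|\gamma(x,y)|}\,m_{\varphi(x)\varphi(y)}+O(\delta),
\end{equation}
which is the required estimate with $\lambda(x,y)=|\gamma(x,y)|/\gamma(x,y)$.

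It remains to prove that $\varphi$ is onto. Let $g=\dist(\cdot,\varphi(X))$. By \eqref{final} we have $L(V^{-1}g)=O(\delta)L(g)$, and so $L(g)=O(\delta)L(g)$. For small $\delta$ this forces $g$ to be constant, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ is infinite, and so is $Y$ since $\Lip(Y)$ has infinite dimension. Apply Proposition \ref{unit} with $d_X=d^\alpha$. It gives the assertions on $U(1)$ and on the diameters. As $V(1)=1$ and $\rho=(\min\{d,1\})^\alpha$, formula \eqref{Lpres} allows us to apply Proposition \ref{core}, with $\e$ replaced by an absolute multiple of itself. We obtain $\varphi$ and, by \eqref{trunc}, the estimate \eqref{form2}.

We prove \eqref{form1}. Put $\delta=\e/(1-\alpha)$ and $a=\diam(X,\rho)$. Lemma \ref{holder} gives
\begin{equation}\label{additive}
\sigma(\varphi(y),\varphi(z))=\rho(y,z)+O(\delta),\qquad y,z\in X.
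\end{equation}
Let $(x,u)\in\mathcal R$. By \eqref{corr} it suffices to show that $\sigma(u,\varphi(x))=O(\delta)$. Let $y\ne x$ and $(y,v)\in\mathcal R$. Then $Re_{xy}=e_{uv}+O(\e)$ by \eqref{corr}. By \eqref{final}, $Re_{xy}$ is also within $O(\delta)$ of a multiple of $e_{\varphi(x)\varphi(y)}$. Testing on the distance to $\{\varphi(x),\varphi(y),v\}$ and using \eqref{corr}, we get
\[
\min\{\sigma(u,\varphi(x)),\ \sigma(u,\varphi(y)),\ \rho(x,y)\}=O(\delta).
\]
Choose a fat triangle $\{x,y,z\}$ with $\rho(x,y)\ge a/2$, and apply this estimate to $y$ and to $z$. In view of \eqref{additive}, either $\sigma(u,\varphi(x))=O(\delta)$, or one side of the triangle has length $O(\delta)$. In the latter case $a=O(\delta)$, hence $\diam(Y,\sigma)=O(\delta)$, and again $\sigma(u,\varphi(x))=O(\delta)$. Finally we decrease $c$ so that $Cc\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{converse}}
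In this section the constants depend on $A$, $N$ and $\alpha$. We use the classical decomposition of a H\"older function into dyadic scales, and multiply each piece by the local dilation factor at its scale. For a metric $\omega$ we write $m^\omega_{xy}=e_{xy}/\omega(x,y)$.

\begin{lemma}\label{transfer}
Let $(X,d)$ be compact, $A$-uniformly perfect and $N$-doubling, and let $0<\alpha<1$. Let $\omega_1,\omega_2$ be metrics on $X$ such that the identity $(X,d^\alpha)\to(X,\omega_i)$ is $s$-conformal for $i=1,2$. If $s$ is small enough, there is a linear map $T:\Lip(X,\omega_1)\to\Lip(X,\omega_2)$ such that
\[
|m^{\omega_2}_{xy}(Tf)-m^{\omega_1}_{xy}(f)|\le CsL_{\omega_1}(f)
\]
for every $f$ and all distinct $x,y\in X$.
\end{lemma}
\begin{proof}
The hypotheses are unchanged when $d$ is multiplied by a constant, so assume $\diam(X,d)=1$. All balls refer to $d$. For $n\ge0$ put $r_n=2^{-n}$, and let $Z_n$ be a maximal set whose mutual distances exceed $r_n$. For $z\in Z_n$ put
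\[
\tau_{n,z}=\max\{0,2r_n-d(\cdot,z)\},\qquad\psi_{n,z}=\tau_{n,z}\Big/\sum_{z'\in Z_n}\tau_{n,z'}.
\]
The denominator is at least $r_n$. By the doubling property only a bounded number of its terms are non-zero at any point. Thus
\[
\sum_z|\psi_{n,z}(x)-\psi_{n,z}(y)|\le Cd(x,y)/r_n.
\]
For any function $g$ on $X$ put $P_ng=\sum_zg(z)\psi_{n,z}$. Then $P_ng(x)$ is a convex combination of values of $g$ on $B(x,2r_n)$, and for $d(x,y)\le2r_n$,
\begin{equation}\label{smooth}
|P_ng(x)-P_ng(y)|\le C\frac{d(x,y)}{r_n}\osc(g,B(x,4r_n)).
\end{equation}
Put $\Delta_n=P_{n+1}-P_n$. As $Z_0$ is a singleton, $P_0f$ is constant. For continuous $f$ we have $f=P_0f+\sum_{n\ge0}\Delta_nf$.

Put $D_i=\omega_i/d^\alpha$ and $Q=\omega_2/\omega_1$. Say that a pair $(z,z')$ has \emph{level $n$ at $p$} if $z,z'\in B(p,5r_n)$ and $d(z,z')\ge r_n/(2A)$. If $(z,z')$ has level $n$ at $p$ and $(w,w')$ has level $k$ at $p$, then
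\begin{equation}\label{level}
\left|\log\frac{D_i(z,z')}{D_i(w,w')}\right|\le C_2s(1+|n-k|).
\end{equation}
Indeed, let $n\le k$. One of $z,z'$, say $z$, satisfies $r_n/(4A)\le d(z,w)\le10r_n$. Use Definition \ref{conf} to compare $(z,z')$ with $(z,w)$, and $(w,z)$ with $(w,w')$.

For each $z\in X$ and $n\ge0$ choose $z^{(n)}$ with $r_n/(2A)\le d(z,z^{(n)})\le r_n/2$, and put $Q_n(z)=Q(z,z^{(n)})$. Define
\[
Tf=\sum_{n\ge0}(P_nQ_n)\,\Delta_nf.
\]
We prove the convergence of the series together with the estimate.

Let $L_{\omega_1}(f)\le1$ and $x\ne y$. Choose $k\ge0$ with $r_{k+1}<d(x,y)\le r_k$. Write $j=|n-k|$ and $E_j=\exp(2C_2s(1+j))$. Let $p\in\{x,y\}$ and $z\in B(p,4r_n)$. Then $(x,y)$ has level $k$ at $p$, and $(z,z^{(n)})$ has level $n$ at $p$. Definition \ref{conf} gives $\omega_1(p,z)\le C\omega_1(p,p^{(n)})$. So by \eqref{level},
\begin{gather*}
\osc(f,B(p,4r_n))\le C\,2^{\alpha(k-n)}E_j\,\omega_1(x,y),\\
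|Q_n(z)-Q(x,y)|\le(E_j-1)Q(x,y)\le Cs(1+j)E_j\,Q(x,y).
\end{gather*}
Put $G_n=(P_nQ_n-Q(x,y))\Delta_nf$. It follows that
\begin{equation}\label{Gn}
|G_n(x)|+|G_n(y)|\le Cs(1+j)E_j^2\,2^{\alpha(k-n)}\omega_2(x,y).
\end{equation}
If $n\le k$, then \eqref{smooth} applies to both factors of $G_n$. It bounds $|G_n(x)-G_n(y)|$ by the right side of \eqref{Gn} multiplied by $C2^{n-k}$. With $\kappa=\min\{\alpha,1-\alpha\}$ we thus have, for every $n$,
\[
|G_n(x)-G_n(y)|\le Cs(1+j)E_j^2\,2^{-\kappa j}\omega_2(x,y).
\]
Assume that $e^{4C_2s}\le2^{\kappa/2}$. Then $\sum_nG_n(x)$ converges by \eqref{Gn}, so the series for $Tf(x)$ converges. Finally
\begin{align*}
|Tf(x)-Tf(y)-Q(x,y)(f(x)-f(y))|&\le\sum_n|G_n(x)-G_n(y)|\\
&\le Cs\,\omega_2(x,y).
\end{align*}
Division by $\omega_2(x,y)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Identify $Y$ with $X$ by the given map and put $\rho=d^\alpha$. By Lemma \ref{holder} we have $|\sigma-\rho|\le Cs$. Let $T$ be given by Lemma \ref{transfer} for $(\omega_1,\omega_2)=(\rho,\sigma)$. Fix $x_0\in X$ and put $Uf=Tf-Tf(x_0)+f(x_0)$. Then
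\[
|m^\sigma_{xy}(Uf)-m^\rho_{xy}(f)|\le Cs\|f\|,
\]
and for $x\ne x_0$,
\[
|Uf(x)-f(x)|=|\sigma(x,x_0)m^\sigma_{xx_0}(Uf)-\rho(x,x_0)m^\rho_{xx_0}(f)|\le Cs\|f\|.
\]
Hence $\bigl|\|Uf\|-\|f\|\bigr|\le Cs\|f\|$. Interchanging $\rho$ and $\sigma$, we obtain a map $U'$ in the opposite direction with the same two estimates. They imply $\|UU'g-g\|\le Cs\|g\|$ for $g\in\Lip(Y)$. For small $s$ the operator $UU'$ is therefore invertible, and $U$ is onto. A scalar multiple of $U$ is the required isomorphism.
\end{proof}

\section{Examples, with applications of Theorems \ref{main} and \ref{converse}}
We first test the hypotheses of Theorem \ref{main}.

\begin{example}\label{tripod}
Let $0<\alpha\le1$ and $t>0$. Attach an interval $J$ of length $t$, by one of its ends, to $I=[0,2t]$. If it is attached at $2t$ we get an arc $X$, and if it is attached at $t$ we get a tripod $Y$. Both carry the path metric. On either space let $M(f)$ be the larger of the $\alpha$-Lipschitz numbers of $f|I$ and $f|J$. Since $a^\alpha+b^\alpha\le2^{1-\alpha}(a+b)^\alpha$,
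\[
|f(0)|+M(f)\le\|f\|\le2^{1-\alpha}(1+(3t)^\alpha)(|f(0)|+M(f)).
\]
Let $U:\Lip_\alpha(X)\to\Lip_\alpha(Y)$ keep $f|I$ and add to $f|J$ the constant which makes the result continuous. This bijection preserves $f(0)$ and $M(f)$, so
\[
\|U\|\|U^{-1}\|\le4^{1-\alpha}(1+(3t)^\alpha)^2.
\]
For $\alpha<1$ and small $t$ this is less than $1+3(1-\alpha)$. Hence the threshold in Theorem \ref{main} is optimal up to a constant factor, for every $\alpha$. For $\alpha=1$ the distortion tends to $1$ as $t\to0$, so there is no positive threshold.
\end{example}

\begin{example}\label{gaps}
Let $0<\alpha\le1$ and $0<q<1$. Place intervals of lengths $q,q^2,q^3,\dots$ side by side, starting from $0$, and let $X$ be the closure of the set of their endpoints. Construct $Y$ in the same way, using first the lengths $q,q^3,\dots$ and then the lengths $q^2,q^4,\dots$. Then $X$ has one accumulation point and $Y$ has two. On either space let $\xi_n$ be the increment of $f$ over the interval of length $q^n$, divided by $q^{n\alpha}$. Then
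\[
\|\xi\|_\infty\le L_{d^\alpha}(f)\le(1-q^\alpha)^{-1}\|\xi\|_\infty.
\]
So $f\mapsto(f(0),\xi)$ is an isomorphism onto $\K\oplus_1\ell^\infty$ whose distortion tends to $1$ as $q\to0$. Thus uniform perfectness cannot be omitted from Theorem \ref{main}.
\end{example}

For $0<\alpha<1$, the little Lipschitz algebra $\lip_\alpha(X)$ consists of those $f\in\Lip_\alpha(X)$ with $|f(x)-f(y)|/d(x,y)^\alpha\to0$ as $d(x,y)\to0$.

\begin{cor}\label{ac}
There is an absolute constant $c>0$ with the following property. Let $X$ and $Y$ be compact metric spaces with $X$ connected, and let $\alpha,\beta\in(0,1)$. Suppose that one of the pairs of complex Banach spaces
\begin{gather*}
\Lip_\alpha(X),\ \Lip_\beta(Y);\qquad\lip_\alpha(X),\ \lip_\beta(Y);\\
\Lip_0(X,d_X^\alpha),\ \Lip_0(Y,d_Y^\beta)
\end{gather*}
is at Banach--Mazur distance less than $1+c(1-\alpha)$. Then $X$ and $Y$ are homeomorphic.
\end{cor}
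\begin{proof}
If $X$ is a singleton, compare dimensions. Otherwise $X$ is $1$-uniformly perfect, and the first and third cases follow from Theorem \ref{main} and Proposition \ref{core}. The second dual of $\lip_\alpha(X)$ is isometrically isomorphic to $\Lip_\alpha(X)$ \cite{bcd}, so the second case reduces to the first.
\end{proof}

For compact metric spaces $X$ and $Y$ of diameter at most $1$, let $\Gamma(X,Y)$ be the infimum of all $s$ such that there is an $s$-conformal map of $X$ onto $Y$ and $|\diam X-\diam Y|\le s$. The infimum of the empty set is $\infty$.

\begin{cor}\label{twosided}
Let $(X,d)$ be an $A$-uniformly perfect, $N$-doubling compact metric space of diameter at most $1$, and let $0<\alpha<1$. There is $C=C(A,N,\alpha)$ such that for every compact metric space $Y$ of diameter at most $1$, with $\Gamma=\Gamma((X,d^\alpha),Y)$,
\[
C^{-1}\min\{\Gamma,1\}\le\min\{\log d_{BM}(\Lip_\alpha(X),\Lip(Y)),1\}\le C\min\{\Gamma,1\}.
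\]
\end{cor}
\begin{proof}
The first inequality follows from Theorem \ref{main} when the middle term is small, and is trivial otherwise. The second follows in the same way from Theorem \ref{converse}.
\end{proof}

The next corollary is a counterpart of Rochberg's results. It requires no bound on the dimension or the curvature.

\begin{cor}\label{manifold}
There are absolute constants $c,C>0$ with the following property. Let $X$ and $Y$ be closed connected Riemannian manifolds of positive dimension, and let $0<\alpha<1$. If there is an $\e$-isomorphism of $\Lip_\alpha(X)$ onto $\Lip_\alpha(Y)$ with $\e\le c(1-\alpha)$, then there is a homeomorphism $\varphi:X\to Y$ such that, for every $x\in X$,
\[
\limsup_{r\to0}\frac{\max_{d_X(x,y)=r}d_Y(\varphi(x),\varphi(y))}{\min_{d_X(x,y)=r}d_Y(\varphi(x),\varphi(y))}\le\exp\frac{C\e}{\alpha(1-\alpha)}.
\]
\end{cor}
\begin{proof}
Take $\varphi$ from Theorem \ref{main} and apply Definition \ref{conf} with $\rho(x,y)=\rho(x,z)=r^\alpha$. The truncation has no effect for small $r$.
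\end{proof}

For uniform algebras, almost isometries are almost multiplicative after normalization \cite{ja}. The same holds here.

\begin{cor}\label{mult}
In the setting of Theorem \ref{main} there is an absolute constant $C'$ such that
\[
\|V(fg)-V(f)V(g)\|\le C's\|f\|\|g\|,\qquad f,g\in\Lip_\alpha(X).
\]
\end{cor}
\begin{proof}
The supremum norm is estimated by \eqref{form1}. For the Lipschitz number, use the identity
\[
m_{xy}(fg)=f(x)m_{xy}(g)+g(y)m_{xy}(f)
\]
in $(X,\rho)$ and in $(Y,\sigma)$. By \eqref{form1} and \eqref{form2}, the values of $m_{\varphi(x)\varphi(y)}$ at $V(fg)$ and at $V(f)V(g)$ both differ from $\lambda(x,y)m_{xy}(fg)$ by at most an absolute multiple of $s\|f\|\|g\|$. Finally $L\le L_\sigma$.
\end{proof}

The last corollary shows that the conformal map in Theorem \ref{main} cannot be replaced by a bi-Lipschitz map.

\begin{cor}\label{exponent}
Let $(X,d)$ be a connected doubling compact metric space of diameter $1$, for instance $[0,1]$, and let $0<\alpha<1$. There is $C>0$ such that
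\[
C^{-1}|\alpha-\beta|\le\log d_{BM}(\Lip_\alpha(X),\Lip_\beta(X))\le C|\alpha-\beta|
\]
for all $\beta$ close enough to $\alpha$. For $\beta\ne\alpha$ the spaces $(X,d^\alpha)$ and $(X,d^\beta)$ are not bi-Lipschitz equivalent.
\end{cor}
\begin{proof}
The identity $(X,d^\alpha)\to(X,d^\beta)$ is $|\beta/\alpha-1|$-conformal. The Hausdorff dimension $n$ of $(X,d)$ satisfies $1\le n<\infty$, since $X$ is connected and doubling. The dimensions of $(X,d^\alpha)$ and $(X,d^\beta)$ are $n/\alpha$ and $n/\beta$, which proves the last assertion. If there is an $s$-conformal map of the first space onto the second with $s\le1/2$, then \eqref{biholder} gives
\[
\frac{n}{\alpha(1+s)}\le\frac n\beta\le\frac{n}{\alpha(1-s)},
\]
that is, $s\ge|\beta/\alpha-1|$. Hence $\Gamma((X,d^\alpha),(X,d^\beta))=|\beta/\alpha-1|$ for $\beta$ close to $\alpha$, and Corollary \ref{twosided} applies.
\end{proof}

By Sherbert's theorem \cite{sh}, an algebra isomorphism between the Lipschitz algebras of two compact metric spaces is induced by a bi-Lipschitz homeomorphism. So, for $X$ as in Corollary \ref{exponent}, Corollaries \ref{mult} and \ref{exponent} give products $f*g=V^{-1}(V(f)V(g))$ on $\Lip_\alpha(X)$ which are arbitrarily close to the pointwise product, but define algebras not isomorphic to $\Lip_\alpha(X)$.

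\end{document}
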